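\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Cell}{\mathbf{Cell}}
\newcommand{\Knc}{K^{-\infty}}
\newcommand{\Gnc}{G^{-\infty}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\en}[1]{\langle #1\rangle}
\DeclareMathOperator*{\hocolim}{hocolim}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[D\'evissage and excision in fibred $G$-theory]{D\'evissage and excision in bounded $G$-theory with fibred control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excision theorem of Carlsson and Goldfarb for bounded $G$-theory with fibred control applies to decompositions of the fibre $Y$ and to modules that admit gradings. We prove excision for arbitrary finite coverings of the total space $X\times Y$, with or without gradings, over every Noetherian ring, when $X$ has bounded geometry and property A and $Y$ has finite asymptotic dimension. For rings of finite global dimension the fibred Cartan map is then an equivalence. The proof shows that, apart from a part at infinity with trivial $K$-theory, every module in the theory is a retract of an iterated extension of geometric pieces. For these iterated extensions excision holds over all proper metric spaces. The geometric input is a decomposition of spaces with property A obtained from the Lov\'asz Local Lemma.
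\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to extend excision in bounded $G$-theory with fibred control from decompositions of the fibre to arbitrary decompositions of the total space. The theory was constructed by Carlsson and Goldfarb \cite{CG} from modules over a Noetherian ring $R$ filtered by the subsets of a product $X\times Y$ of proper metric spaces. The argument is organized around the exact inclusions
\[
\mathcal{C}_X(Y)\longrightarrow \Cell_X(Y)\longrightarrow \G_X(Y)\longrightarrow \B_X(Y).
\]

On the left are the free geometric modules of Pedersen and Weibel \cite{PW}, with the fibred control of \cite{CGK}. A morphism moves supports a bounded distance in the base $X$, while its bound in the fibre $Y$ may depend on the position in $X$. These modules can be cut along any subset, which is the reason for excision in their $K$-theory.

On the right are the lean/split, insular, locally finitely generated modules of \cite{CG}. Here the submodule supported on a subset need not be an object of the category. Carlsson and Goldfarb therefore pass to the subcategory $\G_X(Y)$ of modules that admit a grading, a system of substitutes for the submodules supported on the sets $X\times C$. Their main theorem \cite[Theorem 4.2.8]{CG} is excision in the $K$-theory of $\G_X(Y)$ for coverings by sets $X\times Y_1$ and $X\times Y_2$. The equivariant sequel \cite{CGE} also decomposes only the fibre, and the absolute theorem of \cite{CGI} assumes a strictness condition that plays the role of the gradings.

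The remaining category is introduced here. Its objects, the \emph{cellular} modules, are the iterated extensions of geometric modules with finitely generated, not necessarily free, coefficients. Suppose that $X$ has bounded geometry and Yu's property A, and that $Y$ has finite asymptotic dimension. We prove the following.
\begin{enumerate}
\item Both $\G_X(Y)$ and $\B_X(Y)$ satisfy excision for \emph{every} finite covering of $X\times Y$ (Theorems \ref{T:one}, \ref{T:two} and \ref{T:rel}). In particular, the base can be decomposed.
\item The last two inclusions induce equivalences in nonconnective $K$-theory, so gradings can be omitted from the theory (Theorem \ref{T:comp}).
\item If $R$ has finite global dimension, so does the first. Thus the fibred Cartan map is an equivalence (Theorem \ref{T:cartan}).
\end{enumerate}
The same holds when both spaces have finite asymptotic dimension, and when $X$ is bounded and $Y$ has bounded geometry and property A.

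The localization argument needs no geometric hypothesis. Theorem \ref{T:cuts} gives excision, for all proper $X$ and $Y$ and any two subsets of $X\times Y$, in each subcategory whose objects can be cut along one of the two subsets. The geometry enters only through a d\'evissage theorem which reduces general modules to cellular ones. That theorem fails for expanders.

The closest precedent for the d\'evissage is the coherence theorem, which says that certain kernels are lean. It is due to Carlsson and Goldfarb \cite{CGC} for finite asymptotic dimension and to Goldfarb \cite{Go} for straight finite decomposition complexity; see also \cite{GG}. We borrow their method of splitting elements along separated families. For spaces of bounded geometry both conditions imply property A \cite{DZ}, and we extend the coherence theorem to property A as well (Theorem \ref{T:coh}).

\section{Elements of fibred $G$-theory}

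\subsection{Basic definitions}

Throughout, $R$ is a nonzero left Noetherian ring, $X$ and $Y$ are proper metric spaces, and $Z=X\times Y$ has the maximum metric. All modules lie in a fixed universe.

An \emph{entourage} is a symmetric reflexive relation $E$ on $Z$ such that, for $((x,y),(x',y'))\in E$, the distance $d(x,x')$ is bounded, and $d(y,y')$ is bounded whenever $x$ is confined to a bounded set. We write $S[E]$ for the set of points $E$-related to a point of $S$ and call it an \emph{enlargement} of $S$. Finite unions and powers $E^n$ of entourages are entourages, and enlargements of bounded sets are bounded. In a single metric space, $S[r]$ is the enlargement by the relation $d\le r$. The enlargements used in \cite{CG} are
\[
S[D,\delta]=\bigcup_{(x,y)\in S}x[D]\times y[\delta(d(x_0,x))],
\]
with $x_0$ a base point and $\delta$ monotone. The two systems are cofinal in each other, uniformly in $S$.

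A \emph{filtered module} is an $R$-module $F$ with submodules $F(S)$, increasing in $S\subset Z$, such that $F(\emptyset)=0$ and $F(Z)=F$. A homomorphism $f\colon F\to G$ is \emph{controlled} if there is an entourage $E$ with $fF(S)\subset G(S[E])$ for all $S$. This defines a category $\U$. A submodule $F\subset G$ always carries the filtration $F\cap G(S)$, and $G/F$ is filtered by the images of the $G(S)$. The sequences isomorphic to some $F\to G\to G/F$ make $\U$ an exact category \cite[3.2.5, 3.2.6]{CG}.

\begin{Def}
The full subcategory $\B=\B_X(Y)$ of $\U$ consists of the modules $F$ that are
\begin{itemize}
\item \emph{split}: $F(S\cup T)\subset F(S[E])+F(T[E])$ for some $E$ and all $S,T$;
\item \emph{insular}: $F(S)\cap F(T)\subset F(S[E]\cap T[E])$ for some $E$ and all $S,T$;
\item \emph{locally finitely generated}: $F(S)$ is finitely generated for bounded $S$;
\item \emph{lean over $X$}: $F(S\times Y)\subset\sum_{x\in S}F(x[D]\times Y)$ for some $D$ and all $S\subset X$.
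\end{itemize}
\end{Def}

\begin{Prop}\label{P:closure}
The category $\B$ is closed under extensions and retracts in $\U$. If $G\in\B$ and $F\subset G$ is split, then $G/F\in\B$.
\end{Prop}

\begin{proof}
Closure under extensions is \cite[Theorem 3.2.8]{CG}. All four conditions pass directly to retracts, and all but insularity pass to quotients. Suppose $g_1\in G(S)$ and $g_2\in G(T)$ agree modulo $F$. For a large fixed $E$ write $g_1-g_2=f_1+f_2$ with $f_1\in F(S[E])$ and $f_2\in F(T[E])$. Then $g_1-f_1=g_2+f_2$ lies in $G(S[E^2]\cap T[E^2])$.
\end{proof}

By an \emph{exact subcategory} we mean a full subcategory containing $0$ and closed under isomorphisms and extensions.

Let $\mathcal{P}$ be the family of sets obtained from the products $X\times C$, $C\subset Y$, by the enlargements $[D,\delta]$. A \emph{$Y$-grading} of $F\in\B$ is an increasing assignment of submodules $\mathcal{F}(S)\in\B$ to the sets $S\in\mathcal{P}$ such that $F(S)\subset\mathcal{F}(S)\subset F(S[E])$ for a fixed $E$. The modules that admit one form an exact subcategory $\G=\G_X(Y)$ of $\B$ \cite[3.4.3, 3.4.4]{CG}.

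A module $F$ is \emph{supported near} $A\subset Z$ if $F=F(A[E])$ for some $E$. This property passes to submodules, quotients and extensions. For an exact subcategory $\E\subset\B$, the objects supported near each of $A_1,\dots,A_m$ form the exact subcategory $\E_{<A_1,\dots,A_m}$.

\subsection{Nonconnective $K$-theory}

We use Schlichting's spectrum $\Knc(\E)$ of an exact category $\E$ and the following standard properties \cite{S06,S11}. Here $D^b$ is the bounded derived category.
\begin{enumerate}
\item[(K1)] The natural map from Quillen's $K(\E)$ to $\Knc(\E)$ is an isomorphism on positive homotopy groups. For split exact categories $\Knc$ agrees with the theory of Pedersen and Weibel.
\item[(K2)] An exact functor induces an equivalence on $\Knc$ if it is fully faithful on $D^b$ and its image generates the target $D^b$ as a thick subcategory. In particular, idempotent completion does not change $\Knc$.
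\item[(K3)] A commutative square of exact functors induces a homotopy pushout if the horizontal functors are fully faithful on $D^b$ and the induced functor between their Verdier quotients is an equivalence.
\item[(K4)] For an exact sequence $f'\to f\to f''$ of exact functors, $f_*=f'_*+f''_*$.
\end{enumerate}
For the spaces in our main theorems, $\Knc(\G)$ is the spectrum $\Gnc_X(Y)$ of \cite{CG}; see Corollary \ref{C:deloop}.

\subsection{Cuts and cellular modules}

\begin{Def}
Let $\E\subset\B$ be an exact subcategory and $A\subset Z$. A \emph{cut} of $F\in\E$ along $A$ is a submodule $F'\in\E_{<A}$ with $F/F'\in\E$. We say that $\E$ \emph{has cuts along $A$} if, for every $F\in\E$ and every $E$, some cut of $F$ contains $F(A[E])$.
\end{Def}

If $\E$ has cuts along $A$, then so does $\E_{<W}$ for any $W$. The next construction adapts a formula from the proof of \cite[Proposition 2.4.4]{CG}.

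\begin{Lem}\label{L:ext}
Let $F\subset G$, let $q\colon G\to H=G/F$ be the quotient map, and suppose $H$ is insular with entourage $E$. Given $W\subset Z$ and submodules $H'\subset H(W)$ and $F(W[E])\subset F'\subset F$, put
\[
G'=F'+\bigl(G(W[E])\cap q^{-1}H'\bigr).
\]
Then $F'\to G'\to H'$ and $F/F'\to G/G'\to H/H'$ are exact in $\U$. If $S\subset W$ and $H(S)\subset H'$, then $G(S)\subset G'$.
\end{Lem}

\begin{proof}
We have $G'\cap F=F'+F(W[E])=F'$. An element of $H'\cap H(T)$ lies in $H(W[E]\cap T[E])$, so it lifts to $G(W[E]\cap T[E])$, and the lift belongs to $G'\cap G(T[E])$. Hence the first sequence is exact. The second is exact by the $3\times3$ lemma \cite[Corollary 3.6]{Bu}. The last assertion is clear.
\end{proof}

\begin{Def}
A \emph{cell} is a module $M=\bigoplus_{z\in Z}M_z$ filtered by $M(S)=\bigoplus_{z\in S}M_z$, where each $M_z$ is finitely generated and each bounded set contains only finitely many $z$ with $M_z\ne0$. The category $\Cell=\Cell_X(Y)$ of \emph{cellular} modules is the smallest exact subcategory of $\B$ containing the cells. The cells with all $M_z$ free form the category $\mathcal{C}_X(Y)$.
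\end{Def}

\begin{Prop}\label{P:cell}
The category $\Cell$ is contained in $\G$ and has cuts along every subset of $Z$.
\end{Prop}

\begin{proof}
It suffices to find, for each cellular $F$, an entourage $E$ and an increasing assignment $\mathcal{F}$ on all subsets of $Z$ such that $F(S)\subset\mathcal{F}(S)\subset F(S[E])$ and both $\mathcal{F}(S)$ and $F/\mathcal{F}(S)$ are cellular. For a cell take $\mathcal{F}(S)=F(S)$. Along an isomorphism $f$ whose inverse is controlled by $E'$, use $f\mathcal{F}(S[E'])$. For an extension $F\to G\to H$, choose $E$ that works for $\mathcal{F}$, for $\mathcal{H}$, and for the insularity of $H$. Apply Lemma \ref{L:ext} with $W=S[E]$, $H'=\mathcal{H}(S)$ and $F'=\mathcal{F}(S[E^2])$. The resulting submodule increases with $S$ and lies between $G(S)$ and $G(S[E^3])$. It is cellular with cellular quotient.
\end{proof}

\begin{Ex}\label{E:BA}
Fix $A\subset Z$. Let $\B^A$ consist of the $F\in\B$ such that each $F(A[E])$ is contained in a submodule $F'\in\B_{<A}$. By Lemma \ref{L:ext} this is an exact subcategory. It has cuts along $A$. Indeed $F'\in\B^A$ trivially, while the submodules $F''/F'$, for larger $F''\in\B_{<A}$, show that $F/F'\in\B^A$ by Proposition \ref{P:closure}. When $A=X\times C$, the category $\B^A$ contains $\G$.
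\end{Ex}

\begin{Rem}\label{R:gap}
According to \cite[3.4.8, 3.4.9]{CG}, the category $\G$ itself has cuts along the sets $X\times C$. We do not use this, because its proof relies on \cite[Lemma 3.4.5]{CG}. That lemma asserts that intersecting a grading with a lean/split submodule gives a grading, and it fails as stated.

To see this, let $X$ be a point and $Y=\mathbb{Z}\times\{0,1\}$. Let $G$ be the free cell with generators $e_i$ at $(i,0)$ and $f_i$ at $(i,1)$, graded by its filtration. Partition $\mathbb{Z}$ into finite intervals of unbounded lengths. Put $\phi(\sum a_ie_i)=\sum(a_i-a_{i+1})f_i$, where the second sum is over those $i$ that share an interval with $i+1$. The graph of $\phi$ is a submodule of $G$ isomorphic to a cell. Its intersection with $G(\mathbb{Z}\times 0)$ is spanned by the sums $\sum_{i\in I}e_i$ over the intervals $I$, so it is not split.
\end{Rem}

\section{D\'evissage of fibred modules}

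\subsection{Erosion of metric spaces}

A family $\{T_\alpha\}$ of subsets of $Z$ is \emph{uniformly bounded} if one entourage contains every $T_\alpha\times T_\alpha$.

\begin{Def}
A set $T$ is \emph{$E$-sparse} if it is the union of a uniformly bounded family of nonempty \emph{pieces} $T_\alpha$ with $T_\alpha[E]\cap T_\beta=\emptyset$ for $\alpha\neq\beta$. An \emph{$E$-move} replaces a set $S$ by $(S\setminus T)[E]$, where $T$ is $E$-sparse. We call $Z$ \emph{erodible} if, for every $E$, some finite sequence of $E$-moves takes $Z$ to the empty set.
\end{Def}

Moves preserve inclusions of sets. The definition applies to a single metric space by taking the other factor to be a point. It is then enough to consider the relations $d\le r$, and we speak of $r$-sparse sets and $r$-moves. Taking preimages of sparse sets shows that erodibility of metric spaces is a coarse invariant.

\begin{Lem}\label{L:moves}
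If $V_1,\dots,V_m$ are $E^{2m}$-sparse, then for any $S$ there are $m$ $E$-moves which take $S\cup V_1\cup\dots\cup V_m$ into $S[E^m]$.
\end{Lem}

\begin{proof}
In the $j$-th move use the $E$-sparse set $V_j[E^{j-1}]$. By induction, the result of $j$ moves lies in $(S\cup V_{j+1}\cup\dots\cup V_m)[E^j]$.
\end{proof}

A metric space has asymptotic dimension less than $m$ if, for every $r$, it is a union of $m$ sets that are $r$-sparse. Such a space is erodible by the lemma.

A discrete space $X$ has \emph{bounded geometry} if the balls of each radius have uniformly bounded finite cardinality. It has \emph{property A} \cite{Yu} if for all $r,\epsilon>0$ there are a number $L$ and nonempty finite sets $\Omega_x\subset x[L]\times\mathbb{N}$ such that
\[
|\Omega_x\,\triangle\,\Omega_{x'}|\le\epsilon\,|\Omega_x\cap\Omega_{x'}|\qquad\text{whenever } d(x,x')\le r.
\]
From now on, a proper metric space is said to have property A if it is coarsely equivalent to a discrete space \emph{of bounded geometry} with this property.

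We will use the Local Lemma of Erd\H{o}s and Lov\'asz \cite[Corollary 5.1.2]{AS} in the following form. Consider finitely many events, each of probability at most $p$ and each determined by a subset of a family of independent variables. If each event shares variables with at most $N$ events, itself included, and $epN\le1$, then with positive probability none occurs.

\begin{Thm}\label{T:A}
A metric space with property A is erodible.
\end{Thm}

The random partitions in the proof come from Broder's min-wise sampling \cite{Br}. The link between property A and partitions with small boundary is well known, cf.\ \cite{El}. A use of the Local Lemma with property A, for a problem on nuclear dimension, is reported in \cite{GLZZ}.

\begin{proof}
We may assume that $X$ is discrete of bounded geometry. Fix $r$, and let $\Delta$ bound the cardinalities of the $r$-balls. Choose $L$ and $\Omega_x$ for $r$ and $\epsilon=1/(2\Delta^4)$. Let $\Lambda$ bound the cardinalities of the $2L$-balls, and choose $n$ with $2^n\ge e\Lambda$.

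Take independent labels $\ell_i(\omega)$, uniform in $[0,1]$, for $1\le i\le n$ and $\omega\in X\times\mathbb{N}$. Let $c_i(x)$ be the element of $\Omega_x$ on which $\ell_i$ is smallest, and put
\[
T_i=\{x\mid c_i\text{ is constant on }x[r]\}.
\]
The sets $T_i\cap c_i^{-1}(\omega)$ have diameter at most $2L$, and points of different ones are more than $r$ apart. So $T_i$ is $r$-sparse. If $d(x,x')\le r$, then $c_i(x)\ne c_i(x')$ has probability $|\Omega_x\triangle\Omega_{x'}|/|\Omega_x\cup\Omega_{x'}|\le\epsilon$. Hence $x\notin T_i$ has probability at most $\Delta\epsilon$.

Let $\mathcal{B}_x$ be the event that there is a sequence $x=x_1,\dots,x_n$ with $d(x_i,x_{i+1})\le r$ and $x_i\notin T_i$ for all $i$. If the moves given by $T_1,\dots,T_n$ take $X$ to a nonempty set, then tracing a point backwards produces such a sequence. It is therefore enough to avoid all the $\mathcal{B}_x$.

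The sets $T_i$ are independent, so $\mathcal{B}_x$ has probability at most $p=\Delta^n(\Delta\epsilon)^n$. It depends only on the labels on the sets $\Omega_w$, where $w$ is reached from $x$ in $n$ steps of length at most $r$. The sets $\Omega_w$ and $\Omega_{w'}$ are disjoint unless $d(w,w')\le2L$. So $\mathcal{B}_x$ shares labels with at most $N=\Lambda\Delta^{2n}$ events, and $epN=e\Lambda2^{-n}\le1$. By the Local Lemma any finite collection of the $\mathcal{B}_x$ can be avoided. Each $\mathcal{B}_x$ is determined by finitely many coordinates of the point $(c_i(w))$ of the compact space $\prod_{i,w}\Omega_w$. Hence some point of that space avoids them all, and it defines the required sparse sets.
\end{proof}

\begin{Def}
The pair $(X,Y)$ is \emph{tame} if either
\begin{enumerate}
\item[(a)] $X$ has property A or finite asymptotic dimension, and $Y$ has finite asymptotic dimension, or
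\item[(b)] $X$ is bounded and $Y$ has property A.
\end{enumerate}
\end{Def}

\begin{Prop}\label{P:tame}
If $(X,Y)$ is tame, then $Z$ is erodible.
\end{Prop}

\begin{proof}
In case (b) use the sets $X\times T_i$, where the $T_i$ erode $Y$ at a large enough scale. In case (a), let $Y$ have asymptotic dimension less than $m$. Given $E$, choose $r\ge1$ bounding $d(x,x')$ on $E^{2m}$.

Let $T\subset X$ be $r$-sparse with pieces $T_\alpha$. Let $\rho_\alpha$ bound $d(y,y')$ on the pairs in $E^{2m}$ with $x\in T_\alpha$, and cover $Y$ by $\rho_\alpha$-sparse sets $Y_{\alpha,1},\dots,Y_{\alpha,m}$. Then $V_j=\bigcup_\alpha T_\alpha\times Y_{\alpha,j}$ is $E^{2m}$-sparse. Its pieces are the products of $T_\alpha$ with the pieces of $Y_{\alpha,j}$. They are uniformly bounded because a bounded subset of the proper space $X$ meets only finitely many $T_\alpha$.

The $V_j$ cover $T\times Y$. By Lemma \ref{L:moves}, for any $S\subset X$ there are $m$ $E$-moves taking $S\times Y$ into $(S\setminus T)[r]\times Y$. Now follow a sequence of $r$-moves that takes $X$ to the empty set.
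\end{proof}

\subsection{The d\'evissage theorem}

A filtered module $F$ is \emph{finitary} if each element lies in $F(Q)$ for some bounded set $Q$. This property passes to extensions, so cellular modules are finitary.

In the next two lemmas $F$ is split, insular, locally finitely generated and finitary. Fix an entourage $E_0$ that works for the first two properties and contains all pairs at distance at most $1$. Write $S\en{j}=S[E_0^j]$. Applying insularity and then splitting gives
\begin{equation}\label{distr}
F(S\cup T)\cap F(U)\subset F(S\en2\cap U\en2)+F(T\en2\cap U\en2).\tag{$*$}
\end{equation}

\begin{Lem}\label{L:sep}
Let $\{W_\alpha\}$ be a uniformly bounded family of nonempty sets.
\begin{enumerate}
\item If the $W_\alpha\en3$ are pairwise disjoint, then $F(\bigcup W_\alpha)\subset\sum F(W_\alpha\en3)$.
\item If the $W_\alpha\en1$ are pairwise disjoint, then the sum $G=\sum F(W_\alpha)$ is direct, and its projections $\pi_\alpha$ map $G\cap F(S)$ into $F(S\en1)$. For any submodules $G'_\alpha\subset F(W_\alpha)$, the quotient $G/\bigoplus G'_\alpha$ is isomorphic to a cell.
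\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $v\in F(\bigcup W_\alpha)$ and choose a bounded $Q$ with $v\in F(Q)$. The sets $W_\alpha\en1$ are at least $1$ apart, so only finitely many of them, say $V_1,\dots,V_m$, meet $Q\en1$. By insularity $v\in F(V_1\cup\dots\cup V_m)$. For $0\le j\le m$ write $v=a_j+b_j$ with
\[
a_j\in F\Bigl(\bigcup_{i\le j}V_i\en1\Bigr),\qquad b_j\in F\Bigl(\bigcup_{i>j}V_i\en1\Bigr).
\]
Then $a_0=0$ and $a_m=v$. The $V_i\en2$ are disjoint, so insularity puts $a_j-a_{j-1}=b_{j-1}-b_j$ in $F(V_j\en2)$. These differences add up to $v$.

(2) If $g_\alpha\in F(W_\alpha)$ and $\sum g_\alpha\in F(S)$, then
\[
g_\alpha\in F(W_\alpha)\cap F\Bigl(S\cup\bigcup_{\beta\ne\alpha}W_\beta\Bigr)\subset F(W_\alpha\en1\cap S\en1).
\]
The case $S=\emptyset$ shows that the sum is direct, and the claim about $\pi_\alpha$ follows. Choose $z_\alpha\in W_\alpha$. These points are at least $1$ apart, so there is a cell $M$ with $M_{z_\alpha}=F(W_\alpha)$ and all other coefficients zero. If $E$ contains every $W_\alpha\times W_\alpha$, then $M(S)\subset G(S[E])$, and the display gives $G(S)\subset M(S\en2[E])$. So the identity is an isomorphism $G\cong M$. Finally, $M/\bigoplus G'_\alpha$ is a cell.
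\end{proof}

Call $S\subset Z$ \emph{good} if the inclusion $F(S)\to F$ factors in $\U$ through a cellular module. The empty set is good, and so are subsets of good sets.

\begin{Lem}\label{L:step}
If $S\en3$ is good and $T$ is $E_0^{12}$-sparse, then $S\cup T$ is good.
\end{Lem}

\begin{proof}
The enlargements $T_\alpha\en6$ of the pieces of $T$ are pairwise disjoint. By Lemma \ref{L:sep},
\[
F(T\en2)\subset G:=\bigoplus_\alpha F(T_\alpha\en5).
\]
Put
\[
L=F(S\en2),\qquad G'=\bigoplus_\alpha\pi_\alpha(L\cap G),\qquad N=L+G'.
\]
The same lemma shows that $N\subset F(S\en3)$ and that $G/G'$ is isomorphic to a cell. Since $L\cap G\subset G'\subset G$, we have $N\cap G=G'$.

By assumption the inclusion of $N$ factors as $N\xrightarrow{u}C\xrightarrow{v}F$ with $C$ cellular. Form the pushout of $G'\to G$ along the restriction of $u$,
\[
C'=(C\oplus G)/\{(ug,-g)\mid g\in G'\}.
\]
There is an exact sequence $C\to C'\to G/G'$, so $C'$ is cellular. The formula $v'[c,g]=vc+g$ defines a controlled map $C'\to F$. Because $N\cap G=G'$, the formula $u'(n+g)=[un,g]$ defines a homomorphism $N+G\to C'$, and $v'u'$ is the inclusion.

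By \eqref{distr}, for every $U$, each element of $F(S\cup T)\cap F(U)$ can be written as $n+g$ with $n\in L\cap F(U\en2)$ and $g\in G\cap F(U\en2)$. Hence $u'$ is defined on $F(S\cup T)$ and is controlled there.
\end{proof}

The control bounds of $C$, $u$ and $v$ deteriorate with each application of the lemma. The scale at which $T$ must be sparse does not, since it depends only on $F$. This is why moves at a single scale suffice.

\begin{Thm}[D\'evissage]\label{T:dev}
If $Z$ is erodible, then every split, insular, locally finitely generated, finitary module is a retract of a cellular module.
\end{Thm}

\begin{proof}
Let $Z=S_0,S_1,\dots,S_n=\emptyset$ arise from moves $S_i=(S_{i-1}\setminus T_i)[E_0^{12}]$. If $S_i$ is good, then so is its subset $(S_{i-1}\setminus T_i)\en3$, and therefore so is $S_{i-1}$ by Lemma \ref{L:step}. Thus $Z$ is good, which means that the identity of $F$ factors through a cellular module.
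\end{proof}

\begin{Ex}\label{E:exp}
The geometric hypothesis cannot be dropped, even for graded modules. Let $X$ be a point and $Y$ a coarse disjoint union of expander graphs $Y_n$ of bounded degree. By expansion there is a $D$ such that each subset of $Y_n$ of density at least $1/4$ has a $D$-enlargement of density at least $3/4$. Filter $F=\bigoplus Re_n$ by letting $F(S)$ be the span of those $e_n$ with $|S\cap Y_n|\ge|Y_n|/2$. Then $F$ is split and insular with constant $D$, locally finitely generated, finitary, and graded by its own filtration. A retract $P$ of a cellular module satisfies $P=\sum_yP(y[r])$ for some $r$, since this condition passes to extensions and retracts. But $\sum_yF(y[r])$ is spanned by finitely many $e_n$ for each $r$.
\end{Ex}

\subsection{Modules at infinity and the comparison theorem}

Objects of $\G$ need not be finitary. For example, let $X$ be a point and $Y=\mathbb{Z}$, and let $F(S)$ be $R$ or $0$ according to whether $S$ belongs to a fixed nonprincipal ultrafilter. In general put
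\[
F_\fin=\bigcup_{Q\text{ bounded}}F(Q),\qquad F_\infty=F/F_\fin .
\]

\begin{Lem}\label{L:inf}
If $Z$ is erodible, the functors sending $F$ to $F_\fin$, $F_\infty$ and $\bigoplus_{\mathbb{N}}F_\infty$ are exact endofunctors of $\B$. They preserve $\G$ and all support conditions.
\end{Lem}

\begin{proof}
Inclusion \eqref{distr} holds for any split insular module. With $U$ bounded it shows that $F_\fin$ is split. This submodule is also insular, locally finitely generated and finitary. By Theorem \ref{T:dev} and Proposition \ref{P:closure}, both $F_\fin$ and $F_\infty$ lie in $\B$. The module $F_\infty$ vanishes on bounded sets, so its countable direct sum, filtered termwise, also lies in $\B$. Support conditions are clearly preserved.

Let $F\subset G$ and $H=G/F$ be in $\B$. Then $F\cap G_\fin=F_\fin$. An element of $H_\fin\cap H(S)$ lies in $H(Q[E]\cap S[E])$, where $Q$ is bounded and $E$ is an insularity entourage for $H$. It therefore lifts to $G_\fin\cap G(S[E])$. So the first functor is exact. The $3\times3$ lemma gives exactness of the second, and hence of the third.

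If $\mathcal{F}$ is a $Y$-grading of $F$, each $\mathcal{F}(S)\to F$ is an admissible monomorphism in $\B$ by Proposition \ref{P:closure}. Applying any of the three functors gives admissible monomorphisms whose images form a $Y$-grading with the same entourage.
\end{proof}

\begin{Thm}[Comparison]\label{T:comp}
Let $Z$ be erodible and let $\mathcal{A}$ be a finite, possibly empty, list of subsets of $Z$. The inclusions induce equivalences
\[
\Knc(\Cell_{<\mathcal{A}})\simeq\Knc(\G_{<\mathcal{A}})\simeq\Knc(\B_{<\mathcal{A}}).
\]
\end{Thm}

\begin{proof}
Let $\E$ be $\G_{<\mathcal{A}}$ or $\B_{<\mathcal{A}}$, and let $\E^\fin$ be its exact subcategory of finitary objects. Since $F_\infty\oplus\bigoplus_{\mathbb{N}}F_\infty\cong\bigoplus_{\mathbb{N}}F_\infty$ naturally, the functor $F\mapsto F_\infty$ induces zero on the homotopy groups of $\Knc(\E)$. Applying (K4) to $F_\fin\to F\to F_\infty$ shows that $\E^\fin\to\E$ induces an equivalence, with inverse given by $F\mapsto F_\fin$.

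By Theorem \ref{T:dev}, any $F\in\E^\fin$ is a retract of a cellular module $C$. For each member of $\mathcal{A}$ in turn, use Proposition \ref{P:cell} to replace $C$ by a cut containing the image of $F$. This makes $F$ a retract of an object of $\Cell_{<\mathcal{A}}$. Given an exact sequence $F\to G\to H$ in $\E^\fin$, choose $F'$ and $H'$ in $\U$ with $F\oplus F'$ and $H\oplus H'$ in $\Cell_{<\mathcal{A}}$. The given sequence is a summand of $F\oplus F'\to G\oplus F'\oplus H'\to H\oplus H'$, which lies in $\Cell_{<\mathcal{A}}$. Thus $\Cell_{<\mathcal{A}}$ and $\E^\fin$ have the same idempotent completion as exact categories, and (K2) applies.
\end{proof}

\subsection{The Cartan map and coherence}

\begin{Thm}\label{T:cartan}
If $(X,Y)$ is tame and $R$ has finite global dimension, then the Cartan map $\Knc(\mathcal{C}_X(Y))\to\Knc(\G_X(Y))$ is an equivalence.
\end{Thm}

\begin{proof}
A free cell is projective in $\U$, since a controlled map to a quotient can be lifted on each basis element without changing its support. Therefore $D^b(\mathcal{C}_X(Y))\to D^b(\B^\fin)$ is fully faithful. Resolving each $M_z$ separately gives every cell a resolution, of length at most the global dimension, by cells with projective coefficients. These are retracts of free cells. So the thick subcategory generated by the image contains all cells, hence all cellular modules, and hence all of $\B^\fin$ by Theorem \ref{T:dev}. Now use (K2) and the equivalences established in the proof of Theorem \ref{T:comp}.
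\end{proof}

When $Y$ is a point, a module lean over $X$ is simply called \emph{lean}. The next statement is \cite[Theorem 2.5]{Go} with property A in place of straight finite decomposition complexity.

\begin{Thm}\label{T:coh}
Let $X$ have property A and let $N\subset F$ be $X$-filtered modules. If $F$ is lean and $F/N$ is insular, then $N$ is lean.
\end{Thm}

\begin{proof}
The module $N$ is split by \cite[Lemma 2.2.4(6)]{CG}. Choose one constant $D$ for this and for the two hypotheses. Let $T$ be $6D$-sparse with pieces $T_\alpha$. An element of $N((S\cap T)[D])$ is a sum of elements $v_\alpha\in F((S\cap T_\alpha)[2D])$. The sets $T_\alpha[3D]$ are disjoint, so insularity forces each $v_\alpha$ to vanish in $F/N$. Hence
\[
N(S)\subset N((S\setminus T)[D])+\sum_\alpha N((S\cap T_\alpha)[2D]).
\]
Iterate this along $n$ $6D$-moves that take $X$ to the empty set. Then $N(S)$ is contained in a sum of modules $N(W)$, where $W\subset S[(n+1)D]$ has diameter bounded independently of $S$. So $N$ is lean.
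\end{proof}

In the terminology of \cite{GG}, such an $X$ is coherent, hence coarsely coherent. By \cite[Section 4]{GG}, every finitely generated group with property A is therefore weakly coherent. This includes all finitely generated amenable groups.

\section{Excision theorems}

\subsection{Excision in categories with cuts}

In this subsection $X$ and $Y$ are arbitrary. As in \cite{CP} and \cite{CG}, we compare the quotients in two localization sequences. Having cuts is a form of Schlichting's filtering condition \cite{S04}, but we argue directly in order to avoid assuming idempotent completeness.

\begin{Thm}\label{T:cuts}
Let $A$ and $B$ be any subsets of $X\times Y$, and let $\E\subset\B$ be an exact subcategory with cuts along $A$. Then there is a homotopy pushout
\[
\begin{CD}
\Knc(\E_{<A,B}) @>>> \Knc(\E_{<B})\\
@VVV @VVV\\
\Knc(\E_{<A}) @>>> \Knc(\E_{<A\cup B}).
\end{CD}
\]
\end{Thm}

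\begin{proof}
We may assume $\E=\E_{<A\cup B}$. We verify the hypotheses of (K3). All complexes are bounded and all cuts are along $A$.

\emph{Step 1.} Let $N$ be an acyclic complex in $\E$ and $S$ an enlargement of $A$. We construct a subcomplex of cuts $N'$, with $N^i(S)\subset N'^i$, such that $N'$ is acyclic in $\E_{<A}$ and $N/N'$ is acyclic in $\E$.

The complex $N$ is spliced from exact sequences $J^i\to N^i\to J^{i+1}$ in $\E$. We descend from a degree where $J^{i+1}=0$. Suppose a cut $J'^{i+1}$ of $J^{i+1}$ containing $dN^i(S)$ has been chosen. As a submodule of $N^i/J^i$ it lies in $(N^i/J^i)(W)$ for some enlargement $W\supset S$ of $A$. Let $E$ be an insularity entourage for $N^i/J^i$, and choose a cut $J'^i$ of $J^i$ containing both $J^i(W[E])$ and $dN^{i-1}(S)$. Lemma \ref{L:ext} gives $N'^i\supset N^i(S)$ and exact sequences
\[
J'^i\to N'^i\to J'^{i+1},\qquad J^i/J'^i\to N^i/N'^i\to J^{i+1}/J'^{i+1}.
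\]
Closure under extensions shows that $N'^i$ is a cut, as required.

\emph{Step 2.} Let $M$ be a complex in $\E_{<A}$, and let $s\colon P\to M$ be a chain map in $\E$ whose cone is homotopy equivalent to an acyclic complex $N$. By Step 1 the map $M\to N$ factors through a complex $N'$ acyclic in $\E_{<A}$. The homotopy fibre of $M\to N'$ maps to $M$ by a quasi-isomorphism in $\E_{<A}$, and this map factors through $s$ up to homotopy. By the calculus of fractions, $D^b(\E_{<A})\to D^b(\E)$ is fully faithful. Since $\E_{<B}$ has cuts along $A$, the same holds for $D^b(\E_{<A,B})\to D^b(\E_{<B})$.

\emph{Step 3.} We construct an inverse to the functor
\[
I\colon\ \mathcal{Q}_B=D^b(\E_{<B})/D^b(\E_{<A,B})\longrightarrow\mathcal{Q}=D^b(\E)/D^b(\E_{<A}).
\]
For a complex $M$ in $\E$, call a subcomplex of cuts $M'$ \emph{large} if $M/M'$ lies in $\E_{<B}$. Choosing cuts in increasing degree, we find for any $E$ a subcomplex of cuts containing every $M^i(A[E])$. For sufficiently large $E$ it is large, because splitting gives $M^i=M^i(A[E])+M^i(B[E])$. So the large subcomplexes form a directed set.

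For large $M'\subset M''$, the map $M/M'\to M/M''$ is invertible in $\mathcal{Q}_B$. Indeed, let $M'''$ be the preimage of a subcomplex of cuts of $M/M'$ containing $M''/M'$. Then $M'''$ is large, and $M/M'\to M/M'''$ is invertible because its kernel lies in $\E_{<A,B}$. Thus every transition map has a left inverse. The map $M/M''\to M/M'''$ also has a right inverse, so it is invertible, and then so is $M/M'\to M/M''$.

Let $\Phi(M)\in\mathcal{Q}_B$ be the colimit of this system of isomorphisms. Given a chain map $f\colon M\to N$ and a large $M'$, there is a large $N'\supset fM'$, so $\Phi$ is an additive functor on complexes. The cone of $M'\to N'$ is large in the cone of $f$, and the quotient is the cone of $M/M'\to N/N'$. Hence $\Phi$ respects shifts and cones, kills cones of identity maps, and defines a triangle functor on the homotopy category. It kills complexes in $\E_{<A}$, where we can take $M'=M$. It kills acyclic complexes by Step 1: for large $S$ all terms of the second displayed sequence there lie in $\E_{<B}$. So $\Phi$ descends to $\mathcal{Q}$. The projections $M\to M/M'$ give natural isomorphisms from the identity functors to $I\Phi$ and $\Phi I$.
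\end{proof}

For subsets $A_1,\dots,A_n$ and nonempty $\sigma\subset\{1,\dots,n\}$, write $\E_{<\sigma}=\bigcap_{i\in\sigma}\E_{<A_i}$.

\begin{Cor}\label{C:cube}
If $\E$ has cuts along each $A_i$, then the natural map
\[
\hocolim_{\sigma\neq\emptyset}\Knc(\E_{<\sigma})\longrightarrow\Knc(\E_{<A_1\cup\dots\cup A_n})
\]
is an equivalence.
\end{Cor}

\begin{proof}
Put $B=A_1\cup\dots\cup A_{n-1}$. Separate the sets $\sigma$ that contain $n$ from those that do not, and apply induction to $\E$ and to $\E_{<A_n}$. This identifies the source with the homotopy pushout of $\Knc(\E_{<B})\leftarrow\Knc(\E_{<A_n,B})\to\Knc(\E_{<A_n})$. Now apply Theorem \ref{T:cuts}.
\end{proof}

Thus, for all proper $X$ and $Y$, the category $\Cell$ satisfies excision for all finite coverings, and the category $\B^A$ of Example \ref{E:BA} satisfies excision for $A$ and any $B$. Whenever $\G$ has cuts along $X\times Y_1$ (see Remark \ref{R:gap}), Theorem \ref{T:cuts} also applies to $\G$, with an arbitrary $B$ in place of the set $X\times Y_2$ of \cite{CG}.

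\subsection{Controlled excision theorems}

We can now remove the assumption about cuts.

\begin{Thm}[Bounded Excision, Version One]\label{T:one}
Let $(X,Y)$ be tame, and let $\E$ be either $\G_X(Y)$ or $\B_X(Y)$. For any subsets with $A\cup B=X\times Y$, the inclusions give a homotopy pushout
\[
\begin{CD}
\Knc(\E_{<A,B}) @>>> \Knc(\E_{<B})\\
@VVV @VVV\\
\Knc(\E_{<A}) @>>> \Knc(\E).
\end{CD}
\]
\end{Thm}

\begin{proof}
By Proposition \ref{P:tame} and Theorem \ref{T:comp}, the corresponding square for $\Cell$ maps to this one by equivalences. That square is a homotopy pushout by Proposition \ref{P:cell} and Theorem \ref{T:cuts}.
\end{proof}

\begin{Thm}[Bounded Excision, Version Two]\label{T:two}
For the same $(X,Y)$ and $\E$, and any finite covering $A_1,\dots,A_n$ of $X\times Y$,
\[
\hocolim_{\sigma\ne\emptyset}\Knc(\E_{<\sigma})\simeq\Knc(\E).
\]
\end{Thm}

\begin{proof}
Use the same comparison together with Corollary \ref{C:cube}.
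\end{proof}

For $W\subset X\times Y$, let $\Knc(\E,W)$ be the homotopy cofibre of $\Knc(\E_{<W})\to\Knc(\E)$.

\begin{Thm}[Relative Excision]\label{T:rel}
In the situation of Theorem \ref{T:two}, for every $W\subset X\times Y$,
\[
\hocolim_{\sigma\ne\emptyset}\Knc(\E_{<\sigma},W)\simeq\Knc(\E,W).
\]
\end{Thm}

\begin{proof}
Apply Corollary \ref{C:cube} to $\Cell_{<W}$ and to $\Cell$, take cofibres, and use Theorem \ref{T:comp}.
\end{proof}

\subsection{Intrinsic statements and deloopings}

\begin{Lem}\label{L:sub}
Let $Z'=X'\times Y'$ be a product of closed subspaces. The formula $i_*F(S)=F(S\cap Z')$ defines an equivalence of exact categories $\Cell_{X'}(Y')\to\Cell_X(Y)_{<Z'}$.
\end{Lem}

\begin{proof}
The entourages of $Z'$ are the restrictions of those of $Z$. So on filtered modules $i_*$ is fully faithful, and it preserves and reflects exact sequences. It takes cells to cells. Let $F$ be insular and supported near $Z'$, both with entourage $E$. Then $F(S)\subset F(S[E]\cap W)$, where $W=Z'[E^2]$. Choose $\tau\colon W\to Z'$ with graph in $E^2$ and put $F'(S)=F(\tau^{-1}S)$. We have $i_*F'(S)\subset F(S[E^2])$ and $F(S)\subset i_*F'(S[E^3])$, so $F\cong i_*F'$. If $F$ is a cell, so is $F'$. Since support conditions pass to submodules and quotients, induction over extensions shows that $F'$ is cellular whenever $F$ is.
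\end{proof}

Subspaces $X_1,X_2$ are \emph{coarsely antithetic} if each $X_1[r]\cap X_2[r]$ lies in some $(X_1\cap X_2)[s]$.

\begin{Cor}[Excision in the Base]\label{C:base}
Let $(X,Y)$ be tame and let $X$ be the union of closed, coarsely antithetic subspaces $X_1$ and $X_2$. There is a homotopy pushout
\[
\begin{CD}
\Knc(\B_{X_1\cap X_2}(Y)) @>>> \Knc(\B_{X_2}(Y))\\
@VVV @VVV\\
\Knc(\B_{X_1}(Y)) @>>> \Knc(\B_X(Y)),
\end{CD}
\]
and each corner is equivalent to its graded counterpart. The same holds for such decompositions of $Y$.
\end{Cor}

\begin{proof}
By insularity, a module supported near both $X_1\times Y$ and $X_2\times Y$ is supported near $(X_1\cap X_2)\times Y$. Theorem \ref{T:cuts} and Lemma \ref{L:sub} give the statement for $\Cell$. Erodibility passes to subspaces by intersecting sparse sets, so Theorem \ref{T:comp} applies at each corner. The argument for $Y$ is the same, using the antithetic condition in each fibre.
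\end{proof}

Carlsson and Goldfarb define $\Gnc_X(Y)$ as $\hocolim_k\Omega^kK(\G_X(Y\times\mathbb{R}^k))$, with structure maps obtained by cutting $\mathbb{R}$ into half-lines \cite[4.2.6]{CG}.

\begin{Cor}\label{C:deloop}
If $(X,Y)$ is tame, then $\Gnc_X(Y)\simeq\Knc(\G_X(Y))\simeq\Knc(\B_X(Y))$, compatibly with support conditions. In case \textup{(a)} there is also a delooping in the base,
\[
\Gnc_X(Y)\simeq\Omega\,\Gnc_{X\times\mathbb{R}}(Y).
\]
\end{Cor}

\begin{proof}
Finite asymptotic dimension and property A are preserved by products with $\mathbb{R}$. So $(X,Y\times\mathbb{R})$ is tame, and in case (a) so is $(X\times\mathbb{R},Y)$. In either situation let $t$ be the unit shift of $Z\times[0,\infty)$. The union of the forward translates of an entourage is an entourage. Therefore $\bigoplus_{n\ge0}t^n_*$ is an exact functor. It takes cells to cells, and $t_*$ is naturally isomorphic to the identity. By (K4), the cellular modules over either half-line have trivial $\Knc$. Corollary \ref{C:base} now gives
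\[
\Knc(\B_X(Y))\simeq\Omega\Knc(\B_X(Y\times\mathbb{R})),
\]
and likewise for $X\times\mathbb{R}$. By (K1) and Theorem \ref{T:comp}, the map
\[
\Omega^kK(\G_X(Y\times\mathbb{R}^k))\longrightarrow\Omega^k\Knc(\B_X(Y\times\mathbb{R}^k))\simeq\Knc(\B_X(Y))
\]
is an isomorphism on $\pi_i$ for $i>-k$. These maps commute with the structure maps, which on both sides come from the same decomposition of $\mathbb{R}$. Passing to the colimit proves the first claim. The shift and the equivalence of Lemma \ref{L:sub} respect support near sets $A\times\mathbb{R}$, so the same argument applies with supports.
\end{proof}

For tame pairs, the case $A=X\times Y_1$, $B=X\times Y_2$ of Theorem \ref{T:one} is therefore the pushout of \cite[Theorem 4.2.8]{CG}. Delooping in both directions gives, for every Noetherian ring,
\[
\Gnc_{\mathbb{R}^n}(\mathbb{R}^m)\simeq\Sigma^{n+m}\Gnc(R),
\]
where $\Gnc(R)$ is the $K$-theory of finitely generated $R$-modules.

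\section{Conclusion}

For tame pairs, fibred $G$-theory does not depend on gradings and is excisive in all directions. Over rings of finite global dimension it agrees with fibred $K$-theory. The base may be any finitely generated group with property A.

The results have three limits. First, for pairs that are not tame we obtain excision for $\Cell_X(Y)$ and for the categories $\B^A$, but we do not decide it for $\G_X(Y)$ or $\B_X(Y)$. Example \ref{E:exp} shows that d\'evissage cannot settle this in general. Second, over an unbounded base our proof needs the number of moves in the fibre to be independent of the scale, and we do not know whether property A of $Y$ would suffice. Third, the sparse sets of Theorem \ref{T:A} are not invariant under a group action, so we make no claim about the equivariant theory of \cite{CGE}.

\end{document}
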